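# The positivity problem for Sylow branching coefficients of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n$ be a Sylow $p$-subgroup of $S_n$. For $p\ge5$ we determine the irreducible constituents of the restriction to $P_n$ of every irreducible character of $S_n$. This solves an open problem of Giannelli and Law. For $p=2$ we determine the limiting region of the constituents of the Sylow permutation character: it is a convex subset of the Thoma simplex, described by a subtractive algorithm. Finally, for every prime, almost all irreducible characters of $S_n$ contain every irreducible character of $P_n$.

## 1. Introduction

For $\theta\in\operatorname{Irr}(P_n)$ put
$$\Omega(\theta)=\{\lambda\vdash n:[\chi^\lambda{\downarrow}_{P_n},\theta]>0\}.$$
The positivity problem for Sylow branching coefficients asks for these sets.

### Previous results

Giannelli and Law determined $\Omega(1_{P_n})$ for odd $p$ [GL18]. Linear characters $\theta$ were studied in [GL21] for $p\ge5$ and in [L] for $p=3$. The strongest results for general $\theta$ are in [GL25]. For $p\geq5$, that paper finds the largest square box all of whose partitions of $n$ lie in $\Omega(\theta)$, and the smallest square box containing $\Omega(\theta)$. It also determines $\Omega(\theta)$ when the invariant $g_1$ below vanishes. It leaves open the problem of deciding, in general, the partitions between the two boxes.

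For $p=2$, even $\Omega(1_{P_n})$ is unknown. Determining it is posed as a problem in [GL21]. Law and Okitani [LO] treated several families of shapes, and proved that $\Omega(1_{P_n})$ contains almost all partitions but none with more than $\lceil n/2\rceil$ rows. Vanzi [V] proved that, for $n\ge11$, it contains every non-hook partition with at most $\lfloor\log_2n\rfloor+s-1$ rows, where $s$ is the binary digit sum of $n$.

### The complete answer for $p\ge5$

Let $\lambda^\flat$ be obtained from $\lambda$ by deleting its first row or its first column, whichever is longer. Ties may be broken arbitrarily. Let
$$t(\lambda)=(t_0,t_1,\dots)=(|\lambda^\flat|,|\lambda^{\flat\flat}|,\dots).$$
For example, $t(99,21,4,1)=(26,5,1,0,\dots)$.

The group $P_n$ is a direct product of groups $P_{p^k}$, and $P_{p^k}=P_{p^{k-1}}\wr P_p$. An irreducible character of $P_{p^k}$ is of one of two kinds. Either it is induced from $\theta_1\times\dots\times\theta_p$, with the $\theta_i$ not all equal, or it is the product $\mathcal X(\varphi;\psi)$ of the canonical extension of $\varphi^{\times p}$ with some $\psi\in\operatorname{Irr}(P_p)$.

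We attach to each $\theta$ a partition $g=(g_0,\dots,g_{j-1})$ with $j\ge0$ nonzero parts, and positive integers $c,d$. We put $g_i=0$ for $i\ge j$.

* If $n=1$, then $(g,c,d)=(\varnothing,1,1)$.
* If $\theta$ equals, or is induced from, $\theta_1\times\dots\times\theta_s$, then
$$g=\sum g(\theta_i),\qquad c=\prod c(\theta_i),\qquad d=c\sum\frac{d(\theta_i)}{c(\theta_i)}.$$
The last sum is over those $i$ for which $g(\theta_i)$ has the largest number of parts.
* If $\theta=\mathcal X(\varphi;\psi)$ and $\varphi$ has data $(g,c,d)$, then $\theta$ has data
$$\begin{cases}
\big(pg,\ \tfrac{c^p-c}{p}+c,\ c^{p-1}d\big)&\text{if }\psi=1,\\
\big(pg,\ \tfrac{c^p-c}{p},\ c^{p-1}d\big)&\text{if }\psi\ne1,\ c>1,\\
\big((pg_0,\dots,pg_{j-1},1),\ d,\ d\big)&\text{if }\psi\ne1,\ c=1.
\end{cases}$$

The numbers $g_0,g_1$ are the tree statistics $\gamma_0,\gamma_1$ of [GL25].

**Theorem A.** *Let $p\ge5$, $\theta\in\operatorname{Irr}(P_n)$ and $\lambda\vdash n$. If $t(\lambda)=(g_0,\dots,g_{j-1},1,0,0,\dots)$, then $[\chi^\lambda{\downarrow}_{P_n},\theta]=d-c$. In every other case, $\lambda\in\Omega(\theta)$ if and only if*
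$$(t_r-g_r)+\sum_{i<r}2^{\,r-1-i}(t_i-g_i)\ge0\qquad(0\le r<j).\tag{$*$}$$

There are at most $\log_pn$ inequalities. For example, let $p=5$ and $n=125$, and let $\theta$ be linear and nontrivial at all three levels. Then $g=(25,5,1)$. The set $\Omega(\theta)$, only partly described in [GL25], is given by
$$t_0\ge25,\qquad t_0+t_1\ge30,\qquad 2t_0+t_1+t_2\ge56.$$

**Corollary.** *Let $p\ge5$ and $\hat g_i=\lfloor n/p^{i+1}\rfloor$. The following are equivalent.*

1. *$\chi^\lambda{\downarrow}_{P_n}$ contains every irreducible character of $P_n$.*
2. *It contains every linear character of $P_n$.*
3. *$\lambda$ satisfies $(*)$ for $\hat g$, and $t(\lambda)\ne\hat g$ if the two leading base-$p$ digits of $n$ are $1,0$.*

### The prime 2

The Thoma simplex $\Delta$ consists of the pairs $\omega=(\alpha;\beta)$ of weakly decreasing nonnegative sequences with $\sum\alpha_i+\sum\beta_i\le1$. It is compact under coordinatewise convergence. A sequence of partitions $\lambda\vdash n$, with $n\to\infty$, *converges to* $\omega$ if $\lambda_i/n\to\alpha_i$ and $\lambda'_i/n\to\beta_i$ for every $i$. Every point of $\Delta$ is such a limit.

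Run the following algorithm on $\omega$, writing $b=2\beta_1+\alpha_1-1$.

1. If $\beta_1\ge\frac12$, stop and *fail*.
2. Otherwise, if $b<\alpha_2$, stop and *succeed*.
3. Otherwise, start again with $\omega^*=(\alpha^*;\beta^*)$, where
$$\alpha^*=\text{the decreasing rearrangement of }(1-2\beta_1,\,2\beta_2,\,2\beta_3,\dots),\qquad \beta^*=(2b,\,2\alpha_2,\,2\alpha_3,\dots).$$

Step 3 doubles the deficit $1-\sum\alpha_i-\sum\beta_i$. Thus $\omega^*\in\Delta$, and the algorithm stops whenever the deficit is positive.

**Theorem B.** *Let $p=2$.*

1. *The algorithm succeeds on $\omega$ if and only if, in every sequence of partitions converging to $\omega$, all but finitely many terms lie in $\Omega(1_{P_n})$.*
2. *The set $K$ of limits of sequences of members of the sets $\Omega(1_{P_n})$ is compact and convex. The algorithm succeeds on $t\omega$ whenever $\omega\in K$ and $0\le t<1$. In particular, $K$ is the closure of the set on which it succeeds.*

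The first inequalities satisfied by $K$ are
$$\beta_1\le\tfrac12,\qquad 2\beta_1+\alpha_1\le\tfrac54,\qquad 3\beta_1+2\alpha_1\le\tfrac{17}8,\qquad 4\beta_1+2\alpha_1+\beta_2\le\tfrac{21}8.$$
Theorem B is asymptotic. It does not decide individual partitions approaching the boundary of $K$.

### All primes

**Theorem C.** *For every prime $p$ there is $\varepsilon>0$ such that $\chi^\lambda{\downarrow}_{P_n}$ contains every irreducible character of $P_n$ whenever $\lambda_1,\lambda_1'\le\varepsilon n$.*

By [EL], almost all partitions satisfy this hypothesis. The case $p\ge5$ is in [GL25]. For $p=2$, the theorem answers the question raised in [GL21] for linear characters.

## 2. Symmetric functions

We use the notation of [M], with $X=s_1$ and with $f[g]$ denoting plethysm. Write $f\le g$ if $g-f$ is Schur-positive. For Schur-positive $f$, write $\lambda\in f$ if $s_\lambda$ occurs in $f$. A homogeneous $f$ is *full* if every partition of its degree occurs.

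We use the following standard consequences of the Littlewood–Richardson rule.

* Both $\lambda+\mu$ and $\lambda\cup\mu$ occur in $s_\lambda s_\mu$.
* If $\kappa\subseteq\lambda$, then $\lambda\in s_\kappa s_\rho$ for some $\rho\subseteq\lambda$.
* If $\lambda\in s_\mu s_\nu$, then $v\lambda\in s_{v\mu}s_{v\nu}$ for all $v\ge1$.

Let $F_\theta$ be the Frobenius characteristic of $\theta{\uparrow}^{S_n}$, so that $\Omega(\theta)=\{\lambda:\lambda\in F_\theta\}$. For $n=p$, write $C_0$ for this function when $\theta$ is trivial and $C_1$ when it is not. Then
$$C_0+(p-1)C_1=X^p,\qquad C_0[1]=1,\qquad C_1[1]=0.$$
If $\theta$ equals or is induced from $\theta_1\times\dots\times\theta_s$, then $F_\theta=\prod F_{\theta_i}$. Also $F_{\mathcal X(\varphi;\psi)}=C_a[F_\varphi]$, where $a=0$ if $\psi=1$ and $a=1$ otherwise. Put $\Pi_n=F_{1_{P_n}}$ and $H_k=\Pi_{p^k}$, so that $H_0=X$ and $H_{k+1}=C_0[H_k]$.

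Expanding a $p$-th tensor power of a direct sum gives
$$C_a\Big[\sum f_i\Big]=\sum_iC_a[f_i]+\sum f_{i_1}\cdots f_{i_p},\tag{1}$$
where the last sum is over the rotation classes of nonconstant words $i_1\cdots i_p$. In particular, for Schur-positive $f$,
$$C_a[3f]\ge3f^p.\tag{2}$$
The use of nonconstant words and repeated constituents to pass through $C_a$ goes back to [GL18, GL21].

Let $R$ be the linear map $s_\lambda\mapsto s_{(\lambda_2,\lambda_3,\dots)}$. Let $R_if$ and $D_if$ be the components of degree $i$ of $Rf$ and $f[1+X]$, respectively.

**Lemma 1.** *Let $f,g$ be homogeneous and Schur-positive.*

(a) *$R_if\le D_if$. If $D_lf=0$ for $l<i$, and $2i<\deg f$, then*
$$R_if=D_if,\qquad R_{i+1}f=D_{i+1}f-XD_if.$$

(b) *$R(fg)\ge Rf\cdot Rg$ and $R(C_a[f])\ge C_a[Rf]$. The first inequality also holds for deletion of the first column.*

*Proof.* (a) We have $s_\lambda[1+X]=\sum s_\nu$, summed over the $\nu$ with $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$. The smallest such $\nu$ is $(\lambda_2,\lambda_3,\dots)$. If $\lambda_1>\lambda_2$, those of the next size are exactly the partitions obtained from it by adding a cell. This gives all the assertions.

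(b) Take $W$ of large dimension, and let $N=\operatorname{Hom}(W,\mathbb C)$ be the unipotent radical of the stabiliser of $\mathbb C$ in $GL(\mathbb C\oplus W)$. If a polynomial module $M$ has character $f$, then $M^N$ has $GL(W)$-character $Rf$, by highest weight theory. Now use the inclusions $M_1^N\otimes M_2^N\subseteq(M_1\otimes M_2)^N$ and $(M^N)^{\otimes p}\subseteq(M^{\otimes p})^N$. The second commutes with cyclic rotation of the factors. The statement for columns follows by conjugating partitions. ∎

## 3. Proof of Theorem A

In this section $p\ge5$. We prove the theorem for a larger class of functions, within which we can delete a row and use induction.

### 3.1. Quoted results

Say that a Schur-positive $f$ of degree $m\ge1$ *has depth* $b\geq0$ if $\lambda\in f$ for every $\lambda\vdash m$ with $t_0(\lambda)\ge b$. We use four published results, all restated in [GL25, §§2 and 4].

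* **(F1)** $\Pi_n$ is full unless $n=p^k>1$. In that case it omits exactly $(n-1,1)$ and its conjugate. [GL18, Theorem A]
* **(F2)** Suppose $f$ and $\tilde f$ have depths $b<\frac12\deg f$ and $\tilde b<\frac12\deg\tilde f$. Then $f\tilde f$ has depth $b+\tilde b$, and $fH_k$ has depth $b$. [GL21, Proposition 3.2 and Lemma 3.3]
* **(F3)** Suppose $f$ has degree $m$ and depth $b<m/2-1$. Then every $\lambda\vdash pm$ with $t_0(\lambda)>pb$ occurs in a product of $p$ Schur constituents of $f$ that are not all equal. [GL21, Proposition 3.7] Hence $C_a[f]$ has depth $pb+1$, by (1).
* **(F4)** $C_1[H_k]$ has depth $1$ for all $k\ge0$. [GL21, Lemmas 4.2 and 4.3]

### 3.2. The larger class

Let $\mathcal E$ be the smallest set containing $X$ and the positive integers that is closed under products and under $G\mapsto C_a[G]$, where we omit $C_1[1]=0$. It contains every $F_\theta$. Its members are homogeneous and Schur-positive. They are polynomials in odd power sums, so they are invariant under conjugation of partitions.

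For $F\in\mathcal E$, let $\partial F$ be the first nonzero term of $D_0F,D_1F,\dots$. Then $\partial$ fixes constants, and
$$\partial X=1,\qquad\partial(F_1F_2)=\partial F_1\,\partial F_2,\qquad\partial C_a[G]=C_a[\partial G].$$
The last rule has one exception, when $a=1$ and $\partial G=1$. In that case $D_1G=kX$ for some $k\ge1$, and (1) gives
$$\partial C_1[G]=D_1C_1[G]=kX,\qquad D_2C_1[G]=D_2G+\tfrac{p-1}2k^2X^2.\tag{3}$$
By induction, $\partial F\in\mathcal E$ and $p\deg\partial F\le\deg F$.

Put $g_i(F)=\deg\partial^{i+1}F$, and let $j=j(F)$ be the least index with $g_j(F)=0$. Define $c,d$ by
$$(\partial^jF)[1+X]=c+dX+\cdots.$$
The rules for $\partial$, together with $C_a[c+dX+\cdots]=C_a[c]+c^{p-1}dX+\cdots$, show that for $F=F_\theta$ these are the data defined in the introduction. They also show:

* $pg_0\le\deg F$ and $pg_{i+1}\le g_i$;
* $g(F_1F_2)=g(F_1)+g(F_2)$;
* $g(C_a[G])$ is $p\,g(G)$, possibly with its first zero entry replaced by $1$.

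Call $F$ *exceptional* if $\partial^jF$ is a scalar multiple of $H_k$ for some $k\ge1$. Call $\lambda$ *$g$-admissible* if it satisfies $(*)$.

**Theorem 2.** *Let $F\in\mathcal E$ have degree $n$, and let $\lambda\vdash n$. Then $\lambda\in F$ if and only if $\lambda$ is $g(F)$-admissible and, when $F$ is exceptional, $t(\lambda)\ne(g_0,\dots,g_{j-1},1,0,\dots)$.*

Admissibility has a recursive description. For $e\ge0$, put $g^{(e)}_i=\max(g_{i+1}-e,0)$. Then
$$\lambda\text{ is }g\text{-admissible}\iff e:=t_0-g_0\ge0\ \text{ and }\ \lambda^\flat\text{ is }g^{(e)}\text{-admissible}.\tag{4}$$
Indeed, the left side $E_r$ of $(*)$ satisfies $E_r=t_r-g_r+E_0+\dots+E_{r-1}$. Thus $E_1,E_2,\dots$ are the corresponding quantities for $\lambda^\flat$ and the weakly decreasing sequence $(g_1-e,g_2-e,\dots)$. The same recurrence shows that the inequality belonging to a nonpositive entry follows from the earlier inequalities. We may therefore replace negative entries by zero.

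Note also that decreasing entries of $g$ preserves admissibility.

### 3.3. The case $g_0=0$

**Lemma 3.** *If $F\in\mathcal E$ and $g_0(F)=0$, then $F$ is full unless it is exceptional. A product of two such functions of positive degree is full.*

*Proof.* Let $n=\deg F$. We first show that $F\ge(\partial F)\Pi_n$, by induction on the construction of $F$. Both $\Pi_m\Pi_{m'}$ and $C_0[\Pi_m]$ come from permutation characters on the cosets of $p$-subgroups, so they dominate $\Pi_{m+m'}$ and $\Pi_{pm}$, respectively. This handles products. It also gives
$$C_a[c\Pi_m]=c\,C_a[\Pi_m]+\tfrac{c^p-c}p\,\Pi_m^p\ \ge\ C_a[c]\,\Pi_{pm},$$
which handles the other operation.

By (F1) and conjugation, $F$ is full unless $n\ge p$ and $(n-1,1)\notin F$. A product of two factors of positive degree dominates some $h_mh_{m'}$, so it contains $(n-1,1)$.

Suppose that $F=C_a[G]$ omits $(n-1,1)$, and let $m=\deg G$. Then $\partial G=1$, since otherwise $F\ge\Pi_m^p$. As $g_0(F)=0$, it follows that $a=0$. If $(m-1,1)\in G$, then $F\ge h_m^{p-1}s_{(m-1,1)}\ge s_{(n-1,1)}$, a contradiction. By induction $G=H_k$ for some $k\ge0$, so $F=H_{k+1}$. ∎

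### 3.4. Deleting a row

**Lemma 4.** *Let $F\in\mathcal E$ and $e\ge0$. Then $D_{g_0+e}F$ is a sum of members $U$ of $\mathcal E$ with $g_i(U)\ge g_{i+1}(F)-e$ for all $i$.*

*Proof.* For $e=0$ the only term is $\partial F$. For $e\ge1$, use induction on the construction of $F$. Constants, $X$ and products are immediate.

For $F=C_a[G]$, insert the decomposition of $G[1+X]$ into (1). Every nonzero term belongs to $\mathcal E$. If $g(F)=(1)$, there is nothing more to prove. Otherwise $g_0(F)=pg_0(G)$, and each term $U$ of degree $g_0(F)+e$ satisfies $g_i(U)\ge pg_{i+1}(G)-e$. Now either $g_{i+1}(F)=pg_{i+1}(G)$, or $g_{i+1}(F)=1\le e$. The required inequality holds in both cases. ∎

The main step is to attain all these bounds simultaneously, with $R$ in place of $D$. For $e\ge1$, an *$e$-model* of $F$ is a nonexceptional $U\in\mathcal E$ with
$$\deg U=g_0(F)+e,\qquad g(U)=g(F)^{(e)}.$$
By convention, the only $0$-model of $F$ is $\partial F$, whether or not it is exceptional.

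**Lemma 5.** *Let $F=F_1\cdots F_s$ with $F_i\in\mathcal E$, and let $1\le e\le g_1(F)$. There are integers $0\le e_i\le g_1(F_i)$ with sum $e$ such that every product of $e_i$-models $U_i$ of the $F_i$ is an $e$-model of $F$.*

*Proof.* If $e=g_1(F)$, take $e_i=g_1(F_i)$ and apply Lemma 3.

Otherwise choose $r\ge1$ with $g_{r+1}(F)\le e<g_r(F)$. Choose the $e_i$, with sum $e$, so that
$$g_{r+1}(F_i)\le e_i\le g_r(F_i).$$
For any such choice, $U=\prod U_i$ has $g(U)=g(F)^{(e)}$ and $j(U)=r$. The factors of $\partial^rU=\prod\partial^rU_i$ have $g_0=0$, and their degrees are $g_r(F_i)-e_i$.

Suppose $U$ is exceptional. By Lemma 3, exactly one of these degrees is positive, say the first, and $U_1$ is exceptional. Hence $e_1=0$ and $g_r(F_1)\ge p$. Some other $e_i$ is positive, say $e_2$, and then $e_2=g_r(F_2)>g_{r+1}(F_2)$. Replace $(e_1,e_2)$ by $(1,e_2-1)$. The displayed bounds still hold, and now two degrees are positive. So the new products are nonexceptional. ∎

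**Lemma 6.** *Let $F\in\mathcal E$.*

(a) *If $g_0>0=g_1$, then $R_{g_0+1}F\ge U$ for some $1$-model $U$.*

(b) *If $1\le e\le g_1$, then $R_{g_0+e}F\ge U+\tilde U$ for two $e$-models $U,\tilde U$, possibly equal.*

*Proof.* We use induction on the construction of $F$, and Lemmas 1 and 3 throughout.

(a) If $F=F_1F_2$ with $g_0(F_1)>0$, multiply the model for $F_1$ by $\partial F_2$. If $F=C_a[G]$ with $g_0(G)>0$, multiply the model for $G$ by $(\partial G)^{p-1}$ and use (1). The remaining case is that of (3). Since $p\ge5$, it gives
$$R_2F=D_2F-XD_1F\ge\big(\tfrac{p-1}2k^2-k\big)X^2\ge X^2,$$
and $X^2$ is a $1$-model.

(b) For a product, apply Lemma 5. At least one $e_i$ is positive, and that factor supplies two models.

Next let $F=C_a[G]$ with $g_1(G)>0$. Since $e\ge1$, the functions $F$ and $G^p$ have the same $e$-models. They also have the same $g_1$. Choose $e_1,\dots,e_p$ by applying Lemma 5 to $G^p$. If these are not all equal, then (1) gives
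$$R_{g_0+e}F\ge\prod_iR_{g_0(G)+e_i}G,$$
and we conclude as for a product. If they are all equal, they are positive. Taking two $e_1$-models $V,\tilde V$ of $G$, we get
$$R_{g_0+e}F\ge C_a[V+\tilde V]\ge V^{p-1}\tilde V+V\tilde V^{p-1},$$
a sum of two $e$-models.

Finally let $F=C_1[G]$ with $g_0(G)>0=g_1(G)$ and $e=g_1(F)=1$. Put $A=\partial G$, and let $V$ be the model for $G$ given by (a). Then $D_{g_0(G)+1}G\ge XA+V$, and so
$$R_{g_0+1}F=A^{p-1}D_{g_0(G)+1}G-XC_1[A]\ \ge\ A^{p-1}V+XC_0[A].$$
Both summands are $1$-models. ∎

### 3.5. Partitions with no long row or column

**Lemma 7.** *Assume Theorem 2 in degrees less than $n$. If $F\in\mathcal E$ has degree $n$ and $g_0>0$, then $F$ has depth $g_0+\max(g_1,1)+1$.*

*Proof.* Let $G\in\mathcal E$ have degree $0<m<n$. Put $b(G)=g_0(G)+1$ if $G$ is exceptional with $j(G)=1$, and $b(G)=g_0(G)+g_1(G)$ otherwise. In the first case $g_0(G)\ge p$, so in all cases $b(G)\le6m/25$. By the assumption and (4), $G$ has depth $b(G)$, unless it is a multiple of some $H_k$.

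Up to a scalar, $F$ is either a product $F_1F_2$ of factors of positive degree or a function $C_a[G]$. In the first case, the factors are not both multiples of functions $H_k$, because $g_0>0$. So (F2) gives depth
$$b(F_1)+b(F_2)\le g_0+\max(g_1,1)+1.$$

Now let $F=C_a[G]$ and $m=\deg G$. Suppose first that $g_0(G)=0$, so that $a=1$ and $\partial G=1$. We claim that $F$ has depth $1$. If $G=H_k$, this is (F4). Otherwise $G$ is full and $m\ge2$. For $m\ge3$, apply (F3). For $m=2$, every partition of $2p$ other than a row or a column contains $(3,1)$ or $(2,1,1)$. It therefore occurs in $h_2e_2(h_2+e_2)^{p-2}$, and hence in $F$ by (1).

Suppose that $g_0(G)>0$. Then $m\ge5$, and (F3) gives depth $pb(G)+1$. This suffices unless $G$ is exceptional with $j(G)=1$. In that case it remains to treat $t_0=g_0+e$ for $2\le e\le p$. Put $B_i=R_{g_0(G)+i}G$. Since $m\ge5g_0(G)\ge25$, Theorem 2 for $G$ shows that $B_1$ and $B_2$ are full. Also $B_0$ is a multiple of some $H_k$. By Lemma 1 and (1),
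$$R_{g_0+e}F\ge B_2B_1^{e-2}B_0^{p-e+1},$$
and the right side is full by (F2). ∎

### 3.6. Conclusion

*Proof of Theorem 2.* Use induction on $n$. If $g_0=0$, apply Lemma 3 and (F1). So let $g_0>0$, and put $e=t_0(\lambda)-g_0$.

If $\lambda^\flat$ was obtained by deleting a row, then $\lambda\in F$ if and only if $\lambda^\flat\in R_{g_0+e}F$. If a column was deleted, the same holds with the conjugate of $\lambda^\flat$. This makes no difference below, because members of $\mathcal E$ are invariant under conjugation.

If $e<0$, then $\lambda\notin F$. If $e=0$, then $R_{g_0}F=\partial F$, and the assertion follows by induction.

Let $e\ge1$. If $\lambda\in F$, then Lemmas 1 and 4 give $\lambda^\flat\in U$ for some $U\in\mathcal E$ with $g(U)\ge g^{(e)}$ entrywise. By induction and (4), $\lambda$ is admissible.

Conversely, suppose $\lambda$ is admissible. If $e>\max(g_1,1)$, apply Lemma 7. Otherwise Lemma 6 gives an $e$-model $U\le R_{g_0+e}F$. By (4) and induction, $\lambda^\flat\in U$. Hence $\lambda\in F$. ∎

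*Proof of Theorem A.* Only the multiplicity statement remains. Suppose $t(\lambda)=(g_0,\dots,g_{j-1},1,0,\dots)$. By repeated use of Lemma 1(a), the multiplicity of $\lambda$ in $F_\theta$ equals that of $(m-1,1)$ in $\partial^jF_\theta$, where $m=\deg\partial^jF_\theta$. The same lemma gives $R_1\partial^jF_\theta=(d-c)X$. ∎

*Proof of the Corollary.* We have $g(\theta)\le\hat g$ entrywise for every $\theta$. Equality holds for a linear character $\hat\theta$ that is nontrivial at every level of every factor. So $\hat g$-admissibility is necessary for (2), and it implies admissibility for every $\theta$.

Suppose a $\hat g$-admissible $\lambda$ is excluded by an exceptional $F_\theta$. The inequalities $(*)$ force successively $g_i=\hat g_i$ for $i<j$, and then $\hat g_j\le1$. On the other hand, $\lfloor n/p^j\rfloor=\deg\partial^jF_\theta$ is a power of $p$ greater than $1$. Thus $\lfloor n/p^j\rfloor=p$ and $t(\lambda)=\hat g$.

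Conversely, suppose $\lfloor n/p^j\rfloor=p$ for some $j$. Change $\hat\theta$ to be trivial at the top level of the largest factor. The resulting linear character has $g=(\hat g_0,\dots,\hat g_{j-1})$ and $c=d=1$, so it excludes the partitions with $t(\lambda)=\hat g$. ∎

## 4. Proof of Theorem B

In this section $p=2$. Then $H_{k+1}=h_2[H_k]$, $\Pi_{2N}=\Pi_N[h_2]$ and $\Pi_{2N+1}=X\Pi_{2N}$. For a partition, $\ell$ denotes the length of its first column and $m$ the number of cells outside its first row and first column.

### 4.1. Even and odd letters

We evaluate symmetric functions on *even* letters $x_i$ and *odd* letters $y_i$, by sending the $r$-th power sum to $\sum x_i^r+(-1)^{r-1}\sum y_i^r$. Then $s_\lambda$ becomes a hook Schur function [BR]. For any total order of the letters, it enumerates the tableaux in which successive even letters occupy horizontal strips and successive odd letters occupy vertical strips.

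For Schur-positive $g$, the plethysm $f[g]$ is $f$ evaluated on the monomials of $g$. The parity of a monomial is the parity of its degree in the odd letters. The monomials of $h_2$ are all products of two letters, except the squares of odd letters.

Give the letters of a finite alphabet distinct real weights. In order of decreasing weight, let each even letter take the first row of what remains of $\lambda$, and each odd letter the first column. If this does not exhaust $\lambda$, then $s_\lambda$ vanishes on the alphabet. Otherwise it gives the unique monomial of greatest weight in $s_\lambda$, which we call the *top monomial*. Indeed, in any tableau, an initial set of $a$ even and $b$ odd letters lies within the first $a$ rows and the first $b$ columns.

The top monomial determines $\lambda$. Hence a monomial of greatest weight in a Schur-positive function identifies one of its constituents.

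### 4.2. Linear obstructions

A *test* consists of a number $c>0$ and nonnegative integer weights $z(x_i),z(y_i)$, almost all zero, such that every monomial of $\Pi_n$ has weight at most $cn+O(1)$. Put
$$z(\omega)=\sum z(x_i)\alpha_i+\sum z(y_i)\beta_i.$$
Then $z(\omega)\le c$ for all $\omega\in K$. To see this, note that for fixed $r$ the function $s_\lambda$ has a monomial in which, for $i\le r$, the exponent of $x_i$ is $\lambda_i$ and that of $y_i$ is at least $\lambda'_i-r$.

**Lemma 8.** *Suppose that the algorithm takes $\omega$ to $\omega^{(k)}$ by $k$ applications of step 3. There is a test $(z,c)$ with*
$$z(\omega)-c=2^{-k}\big(\beta_1^{(k)}-\tfrac12\big),\qquad z(y_1)-c\ge\tfrac12.$$
*Moreover, $z(y_1)$ exceeds the weight of every other letter, and is at least the sum of the weights of any two distinct other letters.*

*Proof.* For $k=0$, take $z(y_1)=1$, all other weights zero, and $c=\frac12$. This is a test because $y_1^2$ does not occur in $h_2$.

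For $k>0$, let $(z^*,c^*)$ be the test for $\omega^*$. Rename the letters belonging to the coordinates
$$2b,\qquad 1-2\beta_1,\qquad 2\alpha_i,\qquad 2\beta_i\qquad(i\ge2)$$
of $\omega^*$ as $x_1y_1$, $x_1^2$, $x_iy_1$, $y_iy_1$, respectively. This respects parity. Give all other monomials of $h_2$ the $z^*$-weight zero.

Put $T=z^*(x_1y_1)$ and $u=z^*(x_1^2)$. Define
$$z(y_1)=2T-u,\qquad z(w)=z^*(wy_1)\quad(w\ne y_1),\qquad c=\tfrac12\big(z(y_1)+c^*\big).$$
Then $z(x_1)=T<z(y_1)$, and $z(w)\le T-u$ for $w\ne x_1,y_1$. This proves the last assertion of the lemma. It also shows that every monomial $vw$ of $h_2$ satisfies
$$z(v)+z(w)\le z(y_1)+z^*(vw),$$
with equality for the four listed kinds. Since $\Pi_{2N}=\Pi_N[h_2]$ and $\Pi_{2N+1}=X\Pi_{2N}$, the pair $(z,c)$ is a test.

Substituting $b=2\beta_1+\alpha_1-1$ gives $2z(\omega)=z(y_1)+z^*(\omega^*)$. Hence $z(\omega)-c=\frac12(z^*(\omega^*)-c^*)$. Finally,
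$$z(y_1)-c=\tfrac12\big((T-u)+(T-c^*)\big)\ge\tfrac12.\qquad∎$$

### 4.3. Immediate success

**Proposition 9.** *Let $\delta>0$. For large $n$, every $\lambda\vdash n$ with*
$$\ell\le\tfrac n2-\delta n,\qquad\ell\le m+\lambda_2-\delta n$$
*occurs in $\Pi_n$.*

We will build $\lambda$ from three kinds of blocks, up to an error of $O(\sqrt n)$ cells. Factors $X$ will absorb the error. The next lemma supplies those factors.

**Lemma 10.** *If $\kappa$ is $(27,4)$, $(25,2,2,2)$ or the conjugate of $(13,11,7)$, then $H_5\ge3Xs_\kappa$.*

*Proof.* We have $H_2=s_4+s_{22}$, and the classical expansions
$$h_2[s_4]=s_8+s_{62}+s_{44},\qquad s_4s_{22}=s_{62}+s_{521}+s_{422},$$
$$h_2[s_{22}]=s_{44}+s_{422}+s_{3311}+s_{2222}.$$
Thus $H_3\ge s_8+2s_{62}+2s_{422}$, and
$$H_4\ge2s_8s_{62}+s_{62}^2+4s_{62}s_{422}.$$

If $\nu$ is obtained by adding a cell to $(11,4)$, then $s_{\nu/(6,2)}$ is $h_6h_2$, $h_5h_3$ or $h_5h_2h_1$. Each contains both $s_8$ and $s_{62}$. If $\nu$ is obtained by adding a cell to $(9,2,2,2)$, then $s_{\nu/(4,2,2)}$ is $h_6h_2$, $h_5h_2h_1$ or $h_5s_{21}$. Each contains $s_{62}$. In both cases $H_4\ge s_{(16)}+3s_\nu$, so $H_5\ge3s_{\nu+(16)}$. This handles the first two choices of $\kappa$.

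Conjugating all partitions turns $H_4$ into $H_3[e_2]$. In three variables, $e_2=x_1x_2x_3\sum x_i^{-1}$, so $H_3[e_2]\ge2s_{862}+2s_{664}$. The conjugate of $H_5$ therefore dominates $4s_{862}s_{664}$. The product $s_{862}s_{664}$ contains all four partitions $\nu$ obtained by adding a cell to $(13,11,7)$. Here are Littlewood–Richardson tableaux of shape $\nu/(8,6,2)$ and content $(6,6,4)$:

| $\nu$ | rows of the tableau |
|---|---|
| $(14,11,7)$ | 111111, 22222, 23333 |
| $(13,12,7)$ | 11111, 122222, 23333 |
| $(13,11,8)$ | 11111, 12222, 223333 |
| $(13,11,7,1)$ | 11111, 12222, 23333, 2 |

This handles the third choice. ∎

The blocks are the following partitions of $4v$:
$$\tau_1(v)=(4v),\qquad\tau_2(v)=(2v,2v)',\qquad\tau_3(v)=(v+1,v+1,1^{2v-2}).$$
We put $\tau_i(0)=\varnothing$. In the ordered alphabets $(x_1)$, $(y_1,y_2)$ and $(y_1,x_1,x_2)$, respectively, their top monomials are the $v$-th powers of $x_1^4$, $y_1^2y_2^2$ and $y_1^2x_1x_2$. These monomials are even. Hence
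$$\tau_i(v+v')\in s_{\tau_i(v)}s_{\tau_i(v')},\qquad\tau_i(2v)\in h_2[s_{\tau_i(v)}].$$
In particular $\tau_i(2^{k-2})\in H_k$ for $k\ge2$.

No $\tau_i(8)$ contains one of the three partitions $\kappa$. So Lemma 10, (1) and induction give
$$H_k\ \ge\ s_{\tau_i(2^{k-2})}+3Xs_\kappa\,s_{\tau_i(2^{k-2}-8)}\qquad(k\ge5),\tag{5}$$
for each $i$ and each $\kappa$.

**Lemma 11.** *Fix $v\ge1$, and put $Z=\sum_is_{\tau_i(v)}$. If $\rho\vdash n$ satisfies $\ell\le n/2$ and $\ell\le m+\rho_2$, then $\rho\in X^qZ^M$ for some $M$ and some $q=O(\sqrt n)$. The implied constant depends only on $v$.*

*Proof.* Let $d\le\sqrt n$ be the side of the Durfee square of $\rho$. Call a partition $\pi$ *balanced* if $2\pi_1\le|\pi|+1$.

Fix $w\ge1$. A balanced $\pi$ with at most $d$ rows becomes a constituent of a power of $s_{(w,w)}$ after deleting $O(d)$ cells. To see this, put $\sigma_i=\lfloor\pi_i/w\rfloor$. Delete $O(d)$ cells of $\sigma$ so that $|\sigma|=2M$ is even and $\sigma_1\le M$. Then $\sigma\in e_2^M$, so $w\sigma\in s_{(w,w)}^M$.

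It follows that each of the following becomes a constituent of a power of $Z$ after deleting $O(d)$ cells.

* (i) A partition with at most $d$ rows. Round its rows down to multiples of $4v$ and use $\tau_1$.
* (ii) A partition with at most $d$ columns and balanced conjugate. Take $w=2v$ and use $\tau_2$.
* (iii) A balanced $\zeta$ with at most $d$ rows, with a new first column of length $|\zeta|$ attached. Take $w=v$, and use $\tau_3$ and the column version of Lemma 1(b).

It therefore suffices to find $\rho$ in a product of three such partitions.

Delete the first column of $\rho$. Split the rest into its first $d$ rows, $\xi$, and its other rows, $\eta$. Put $a=\max(0,\ell-d-|\eta|)$. We have
$$n-\ell=|\xi|+|\eta|,\qquad m=|\xi|-\xi_1+|\eta|,\qquad\rho_2\le|\xi|-\xi_1+1.$$
The hypotheses thus give $a\le\min\big(|\xi|,\,2(|\xi|-\xi_1)\big)$.

Consequently $\xi$ contains a balanced partition $\zeta$ of size $a$. To construct it, shorten the first row to $\min(\xi_1,|\xi|-\xi_1)$, and then repeatedly delete the bottom cell of the last column.

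Choose $\tilde\zeta\subseteq\xi$ with $\xi\in s_\zeta s_{\tilde\zeta}$. Then $\xi\cup\eta\in s_{\tilde\zeta}s_\eta s_\zeta$. Attach first columns of lengths $d$, $\min(\ell-d,|\eta|)$ and $a$ to $\tilde\zeta$, $\eta$ and $\zeta$, respectively. The results are partitions of types (i), (ii) and (iii), and the three column lengths sum to $\ell$. By Lemma 1(b), $\rho$ occurs in their product. ∎

*Proof of Proposition 9.* Choose $k\ge6$ with $31\cdot2^{-k}<\delta/10$. Put $v=2^{k-2}-8$, and write $n=2^kN+r$ with $0\le r<2^k$. Let $Y$ be the sum of the three functions $s_\kappa$, and let $G$ be the sum of the distinct Schur constituents of $XYZ$.

By (5), $H_k\ge3G$. By (2), $\Pi_n\ge G^N\Pi_r$. So it is enough to prove
$$\lambda\in\Pi_r\,Y^NX^NZ^N.\tag{6}$$

Let $\rho$ be any partition obtained from $\lambda$ by deleting at most $\delta n/5$ cells. Its parameters satisfy
$$\ell\le\tfrac12|\rho|-\tfrac12\delta n,\qquad\ell\le m+\rho_2-\tfrac12\delta n.$$
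Since $\rho_2\le m+1$, the number $m$ tends to infinity with $n$. Also $\rho$ has at least $\delta n$ cells outside its first two columns.

For large $n$, therefore, $\rho$ contains one of the three partitions $\kappa$. If $\rho_1\ge27$, it contains one of the first two, because $\rho_2\ge4$ or $\rho_2'\ge4$. If $\rho_1<27$, then $\rho'_3\ge13$, so it contains the third.

Similarly, $\lambda$ contains $(r)$ or $(\lceil r/2\rceil,\lfloor r/2\rfloor)'$, and both occur in $\Pi_r$. Split off one of these from $\lambda$, and then split off $N$ partitions $\kappa$ in succession. This deletes $r+31N\le\delta n/5$ cells. We obtain $\lambda\in\Pi_rY^Ns_\rho$, where $\rho\subseteq\lambda$ and $|\rho|=(4v+1)N$.

By Lemma 11, $\rho\in X^qZ^M$ with $q=O(\sqrt n)$. For large $n$ we have $q\le N$, and hence $M\ge N$. Since powers of $X$ are full, $\rho\in X^NZ^N$. This proves (6). ∎

### 4.4. The renormalisation step

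**Lemma 12.** *Let $\lambda\vdash2N$, and let $\mu\vdash m$ be obtained by deleting its first row and first column. Suppose $\ell\le N$ and $\ell-m>\mu_1$. Form $\nu\vdash N$ from $\mu'$ by inserting a row of length $N-\ell$ and then attaching a first column of length $\ell-m$. Then $\lambda\in s_\nu[h_2]$.*

*Proof.* Take an odd letter $y$ of weight $1$, an even letter $x$ of weight $0$, and odd letters $w_i$ of weight $-1+\epsilon_i$ for $1\le i\le\mu_1$. Choose the $\epsilon_i$ small, generic and decreasing, with $\epsilon_i>0$ exactly when $\mu'_i>N-\ell$.

The heaviest monomial of $h_2$ is the odd monomial $xy$. Next come the even monomials $yw_i$ and $x^2$, in an order compatible with the row lengths $\mu_i'$ and $N-\ell$. So the monomial of greatest weight in $s_\nu[h_2]$ is
$$(xy)^{\ell-m}(x^2)^{N-\ell}\prod_i(yw_i)^{\mu_i'}=y^\ell x^{\lambda_1-1}\prod_iw_i^{\mu_i'}.$$
This is the top monomial of $s_\lambda$. ∎

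### 4.5. Conclusion

Suppose the algorithm succeeds on $\omega$, and let $\lambda\to\omega$. We show that eventually $\lambda\in\Pi_n$, by induction on the number of applications of step 3. If there are none, this is Proposition 9.

Otherwise $\beta_1<\frac12$ and $b\ge\alpha_2$. Deleting one cell if necessary, we may assume $n=2N$. With $\mu$ as in Lemma 12, put
$$q=\max(0,\ m+\mu_1+1-\ell).$$
Since $(\ell-m)/n\to b$, we have $q=o(n)$, and $q=0$ eventually if $b>\alpha_2$.

If $b=\alpha_2$, then $\alpha_1-\alpha_2=1-2\beta_1>0$. In that case also $\alpha_1+\beta_1<1$. Indeed, equality would force $\alpha_1=1$, and the algorithm never stops at that point.

In either case, for large $n$ we can delete from $\lambda$ a succession of $q$ horizontal strips of size two, each consisting of a corner of $\mu$ and the last cell of the first row. The resulting $\tilde\lambda$ satisfies the hypotheses of Lemma 12. Let $\tilde\nu$ be the partition given by that lemma. By construction $\tilde\nu\to\omega^*$, and
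$$\lambda\in h_2^qs_{\tilde\lambda}\le(X^qs_{\tilde\nu})[h_2].$$
Thus $\lambda\in s_\nu[h_2]$ for some $\nu\vdash N$ obtained by adding $q$ cells to $\tilde\nu$. Then $\nu\to\omega^*$, so eventually $\nu\in\Pi_N$ by induction. Hence $\lambda\in\Pi_N[h_2]=\Pi_n$.

Conversely, suppose the algorithm fails or never stops on $\omega$. For $0<\epsilon<1$, Lemma 8 gives a test with $z(\omega)-c\ge-\epsilon/4$ and $z(y_1)-c\ge\frac12$. Let $\omega_0\in\Delta$ be the point with $\beta_1=1$. Then $(1-\epsilon)\omega+\epsilon\omega_0$ violates this test, so it is not in $K$. Letting $\epsilon\to0$ and choosing a diagonal sequence, we obtain partitions outside $\Omega(1_{P_n})$ converging to $\omega$. This proves part 1.

For part 2, let $K'$ be the set of $\omega\in\Delta$ with $z(\omega)\le c$ for every test. It is closed and convex, and contains $K$. If $\omega\in K'$ and $0\le t<1$, then $t\omega$ has positive deficit, so the algorithm stops on it. It cannot fail, since Lemma 8 would then give a test with $z(t\omega)\ge c>0$. So it succeeds, and $t\omega\in K$ by part 1. Finally, $K$ is closed by a diagonal argument. Hence $K=K'$. ∎

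## 5. Proof of Theorem C

Let $p$ be any prime. In this section, "bounded" means bounded in terms of $p$.

**Squares.** For every nonempty partition $\mu$, some power of $s_\mu$ contains a rectangle. Indeed, the top exterior power of a nonzero $GL_r$-module with character $s_\mu$ is a power of the determinant. Placing rectangles side by side and stacking them, we see that the square $(L^L)$ occurs in a power of $s_\mu$ for all sufficiently divisible $L$.

For $q=p^k$ and $\varphi\in\operatorname{Irr}(P_q)$, the character $\varphi{\uparrow}^{S_q}$ has degree at least $q!/p^q$. The sum of all irreducible degrees of $S_q$ is at most $2^q\sqrt{q!}$. So we can fix $q$ such that every $F_\varphi$ has a constituent of multiplicity at least $3$.

By (2), every $F_\theta$ then dominates a product of Schur functions of degree $q$ and one Schur function of degree less than $q$. Grouping equal factors, we find a fixed $L\ge2$ such that, for all $n$ and $\theta$,
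$$F_\theta\ge s_\pi\,s_{(L^L)}^M\qquad\text{with }|\pi|\text{ bounded}.\tag{7}$$

**A factor $X$.** For $GL_{L+1}$, the module with highest weight $(L^L)$ is $\det^L\otimes(\operatorname{Sym}^L)^*$. Put $A=L(L+1)/2$. Since $L\cdot(L,L-1,\dots,1)\in h_L^A$, duality gives
$$\sigma:=L\cdot(A,A-1,\dots,A-L)\in s_{(L^L)}^A.$$
Let $\kappa=\sigma+\big((L-1)^{L+1}\big)$. If $\nu$ is obtained by adding a cell to $\kappa$, then $\nu/\sigma$ is a horizontal strip of size $L^2$ with at most $L$ cells in each row. So $(L^L)\in s_{\nu/\sigma}$. This shows that $s_{(L^L)}^{A+1}\ge Xs_\kappa$.

Choose $J,B\ge1$ with $(J^J)\in s_\kappa^B$. Regrouping (7) gives
$$F_\theta\ge s_\pi\big(X^Bs_{(J^J)}\big)^N,\qquad N=\frac{n-|\pi|}{B+J^2},$$
for a new partition $\pi$ of bounded size.

**Tiling.** Suppose $\lambda_1,\lambda_1'\le\varepsilon n$, which forces $n\ge\varepsilon^{-2}$. For small $\varepsilon$, the first $|\pi|$ rows and columns cannot cover $\lambda$. Thus $\pi\subseteq\lambda$, and $\lambda\in s_\pi s_\rho$ for some $\rho\subseteq\lambda$.

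The union of the $J\times J$ grid squares contained in $\rho$ is a partition occurring in a power of $s_{(J^J)}$. It misses at most $J$ cells on each diagonal of $\rho$, so at most $2J\varepsilon n$ cells in all. For small $\varepsilon$ this is at most $BN$, so the union has at least $N$ squares. Hence $\rho\in X^{BN}s_{(J^J)}^N$, and $\lambda\in F_\theta$. ∎
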